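\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Qop}{\mathrm{Q}}
\newcommand{\ID}{\mathrm{Id}}
\newcommand{\Rc}{\check{R}}
\newcommand{\kp}{\bar{\mathbf{K}}}
\newcommand{\km}{\mathbf{K}}
\newcommand{\up}{\bar{\mathbf{u}}}
\newcommand{\um}{\mathbf{u}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fosp}{\mathfrak{osp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Orthosymplectic Lax matrices through normal ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frassek and Tsymbaliuk that their degenerate linear superoscillator matrix
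satisfies the orthosymplectic RTT-relation. One normal ordering removes the oscillators and leaves an identity of
$2\times 2$ matrices with commuting entries. The same method applies to their quadratic matrix and proves their
conjecture for $\fosp(2n+1|2m)$.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}
\

Degenerate Lax matrices of oscillator type are the local building blocks of $Q$-operators for rational spin chains.
They were found in~\cite{flms} for $\mathfrak{gl}(n|m)$, and in~\cite{f,ft1,fkt} for the orthogonal and symplectic
Lie algebras. Frassek and Tsymbaliuk~\cite{ft2} extended these constructions to the orthosymplectic $R$-matrix
of~\cite{aacfr}. Their main result, \cite[Theorem~4.11]{ft2}, states that
\[
  L(x)=\begin{pmatrix} x\ID-\kp\km & \kp\\ -\km & \ID\end{pmatrix}
\]
solves the RTT-relation of $\fosp(2n|2m)$, where $\kp,\km$ are explicit matrices of superoscillators. The other Lax
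matrices established in~\cite{ft2} are derived from this one by symmetries, fusion and specialization.

The proof in~\cite{ft2}, like its $D$-type model in~\cite[\S4.1]{f}, works with matrix coefficients. It evaluates two
contracted products of $L(x)$ and $L(y)$, which involves identities of degree up to three in the oscillators. It then
reduces sixteen families of commutation relations to ten, and checks these. There is also a criterion for
non-degenerate linear Lax matrices in~\cite[\S5]{fikk}. To reach $L(x)$ from it, one would have to verify the
$\fosp$-relations and a quadratic identity for generators of degree up to three in the oscillators, and then take a limit.

In this note, we prove the theorem for all $n,m$ without computing any commutator of the entries of $L(x)$. Write
$L(x)=e^{X}D(x)e^{-Y}$, where $X$ is linear in the creation operators, $Y$ is linear in the annihilation operators,
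and $D(x)$ is diagonal. Moving the creation operators to the left gives
\[
  L_1(x)L_2(y)=e^{X_1+X_2}\,G(x,y)\,e^{-Y_1-Y_2}\,,
\]
where $G(x,y)$ contains no oscillators. The outer factors commute with the $R$-matrix, so only $G(x,y)$ has to be
examined. Its one non-scalar block is a $2\times 2$ matrix, and the RTT-relation comes down to the equality
$q^2=(n-m)q$ for an operator $q$ of rank one. The proof is self-contained and does not use the Yang-Baxter equation.

The method also applies to the degenerate quadratic matrix of~\cite{ft2} for $\fosp(N|2m)$. For even $N$, that matrix
was shown to be Lax by fusion in~\cite[Proposition~5.52]{ft2}. For $N=2n+1$, the statement
is~\cite[Conjecture~5.64]{ft2}, which was checked there for $n,m\leq 2$. We prove both cases together.

The triangular factorisation is not new. In $D$-type it is in~\cite[\S4]{f}, and~\cite[\S5.1]{f} notes that a
unitriangular factor of this kind solves the RTT-relation by itself. Costello, Gaiotto and Yagi~\cite{cgy} derived the
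form $e^Xx^\mu e^Y$ for minuscule coweights $\mu$ from $4d$ Chern-Simons theory, and~\cite{bsad} carried that derivation
over to $3$-graded Lie superalgebras, including the orthosymplectic ones. The invariance of the $R$-matrix and the
Casimir formula in Lemma~\ref{lem:inv} are standard, cf.~\cite{aacfr,fikk}. Our contribution is to combine these facts
so as to reduce the RTT-relation to an identity without oscillators, and to prove that identity.

\subsection{Outline}
\

The note is organized as follows:

\medskip\noindent$\bullet$
In Section~\ref{sec:setup}, we fix the conventions and recall the $\fosp$-invariance of the $R$-matrix.

\medskip\noindent$\bullet$
In Section~\ref{sec:linear}, we prove the main result, Theorem~\ref{thm:linear}.

\medskip\noindent$\bullet$
In Section~\ref{sec:quadratic}, which is not needed for the main result, we treat the quadratic matrix for even and odd
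$N$, see Theorem~\ref{thm:quadratic}.


\section{The orthosymplectic $R$-matrix}\label{sec:setup}

In this section, we collect a few standard facts, in the conventions of~\cite{ft2}.

\subsection{Setup}
\

Let $N\in\{2n,2n+1\}$ with $n,m\geq 0$, and put $r=n+m$ and $i'=N+2m+1-i$. Let $V$ be the superspace with basis
$v_1,\ldots,v_{N+2m}$, in which $v_i,v_{i'}$ are odd for $n<i\leq r$ and all other basis vectors are even. We write $|i|$
for the parity of $v_i$. The signs $\theta_i$ are defined by $\theta_i=1$ for $i\leq i'$ and
$\theta_{i'}=(-1)^{|i|}\theta_i$. All tensor products are graded, and $[-,-]$ is the supercommutator. The $R$-matrix is
\begin{equation}\label{eq:R}
  R(z)=z(z+\kappa)\ID+(z+\kappa)\Pop-z\Qop\,,\qquad \kappa=\tfrac N2-m-1\,,
\end{equation}
where
\[
  \Pop=\sum_{i,j}(-1)^{|j|}\,e_{ij}\otimes e_{ji}\,,\qquad
  \Qop=\sum_{i,j}(-1)^{|i||j|}\theta_i\theta_j\,e_{ij}\otimes e_{i'j'}\,.
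\]
Thus $\Pop$ is the graded flip, and $\Qop=\omega\varepsilon$ is the product of the vector and the covector
\[
  \omega=\sum_i\theta_i\,v_i\otimes v_{i'}\,,\qquad \varepsilon(v_i\otimes v_j)=\delta_{ji'}\theta_j\,,
\]
which satisfy $\Pop\omega=\omega$ and $\varepsilon\Pop=\varepsilon$.

A matrix $Z=(Z_{ij})$ over a superalgebra $A$, with $Z_{ij}$ of parity $|i|+|j|$, is identified with
\begin{equation}\label{eq:convention}
  \sum_{i,j}(-1)^{|i||j|+|j|}\,e_{ij}\otimes Z_{ij}\ \in\ \End V\otimes A\,.
\end{equation}
This identification respects products. We write $Z_1$ and $Z_2=\Pop Z_1\Pop$ for the two copies of $Z$ in
$\End V\otimes\End V\otimes A$. Throughout the note, $z=x-y$. A \emph{Lax matrix} is a solution of the RTT-relation
\begin{equation}\label{eq:RTT}
  R(z)L_1(x)L_2(y)=L_2(y)L_1(x)R(z)\,.
\end{equation}
Multiplying by $\Pop$ on the left, we get the equivalent form
\begin{equation}\label{eq:braid}
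  \Rc\,L_1(x)L_2(y)=L_1(y)L_2(x)\,\Rc\,,\qquad \Rc=\Pop R(z)=(z+\kappa)(z\Pop+1)-z\Qop\,.
\end{equation}

\emph{Superoscillators} are pairs $(\xi_\lambda,\bar\xi_\lambda)$ of parity $|\lambda|$ with
$[\xi_\lambda,\bar\xi_\mu]=\delta_{\lambda\mu}$ and $[\xi_\lambda,\xi_\mu]=[\bar\xi_\lambda,\bar\xi_\mu]=0$.
Let $X=\sum_\lambda E_\lambda\otimes\bar\xi_\lambda$ and $Y=\sum_\lambda E^\lambda\otimes\xi_\lambda$, where
$E_\lambda,E^\lambda\in\End V$ have parity $|\lambda|$. The sign rule for graded tensor products gives
\begin{equation}\label{eq:osc}
  [X_1,X_2]=[Y_1,Y_2]=0\,,\qquad [Y_1,X_2]=\sum_\lambda(-1)^{|\lambda|}\,E^\lambda\otimes E_\lambda\,.
\end{equation}

\subsection{Invariance of the $R$-matrix}
\

The Lie superalgebra $\fosp(V)$ is spanned by the elements
\[
  F_{ij}=e_{ij}-s_{ij}\,e_{j'i'}\,,\qquad s_{ij}=(-1)^{|i||j|+|i|}\theta_i\theta_j\,.
\]

\begin{Lem}\label{lem:inv}
(a) The operator $\Rc$ commutes with $F\otimes 1+1\otimes F$ for all $F\in\fosp(V)$.

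\noindent
(b) We have $\Pop-\Qop=\frac12\sum_{i,j}(-1)^{|j|}F_{ij}\otimes F_{ji}$, and the summands for $(i,j)$ and $(j',i')$ are equal.
\end{Lem}

\begin{proof}
(a) Both $e_{ij}\otimes 1$ and $s_{ij}(1\otimes e_{j'i'})$ send $\omega$ to $\theta_j\,v_i\otimes v_{j'}$. Composed with
$\varepsilon$, both take the value $\theta_{i'}$ on $v_j\otimes v_{i'}$ and vanish on the other basis vectors. So their
difference $T$ satisfies $T\Qop=\Qop T=0$. Hence $F_{ij}\otimes 1+1\otimes F_{ij}=T+\Pop T\Pop$ commutes with $\Pop$ and $\Qop$.

(b) By definition, $\Pop-\Qop=\sum_{i,j}(-1)^{|j|}e_{ij}\otimes F_{ji}$. Since $F_{i'j'}=-(-1)^{|i|+|j|}s_{ij}F_{ji}$,
the terms of this sum for $(i,j)$ and $(j',i')$ add up to $(-1)^{|j|}F_{ij}\otimes F_{ji}$.
\end{proof}


\section{The linear Lax matrix}\label{sec:linear}

In this section, we take $N=2n$ and prove the main result.

Let $\Lambda$ be the set of pairs $(i,j)$ with $1\leq i\leq j\leq r$, where $i=j$ is allowed only if $v_i$ is odd. For each
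$(i,j)\in\Lambda$, take superoscillators $(\xi_{ij},\bar\xi_{ij})$ of parity $|i|+|j|$. We define $r\times r$ matrices
$\kp,\km$, labelling their entries by the positions they occupy in~\eqref{eq:L} below. For $(i,j)\in\Lambda$, set
\begin{equation}\label{eq:K}
\begin{aligned}
  \kp_{ij'}&=(1+\delta_{ij})\,\bar\xi_{ij}\,, &\qquad \kp_{ji'}&=-(-1)^{|i||j|}\,\kp_{ij'}\,,\\
  \km_{j'i}&=(-1)^{|i|}\,\xi_{ij}\,, &\qquad \km_{i'j}&=-(-1)^{|i||j|+|i|+|j|}\,\km_{j'i}\,,
\end{aligned}
\end{equation}
and let the remaining entries be zero. These are the matrices of~\cite[(4.13)]{ft2}, written entrywise. There,
$(\xi_{ij},\bar\xi_{ij})$ is called $(\mathbf a_{j'i},\bar{\mathbf a}_{ij'})$ if $j\leq n$,
$(\mathbf b_{j'i},\bar{\mathbf b}_{ij'})$ if $i>n$, and $(\mathbf c_{j'i},\bar{\mathbf c}_{ij'})$ if $i\leq n<j$.

\begin{Thm}[{\cite[Theorem 4.11]{ft2}}]\label{thm:linear}
For all $n,m\geq 0$, the matrix
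\begin{equation}\label{eq:L}
  L(x)=\begin{pmatrix} x\ID_r-\kp\km & \kp\\ -\km & \ID_r\end{pmatrix}
\end{equation}
satisfies the RTT-relation~\eqref{eq:RTT} for the $R$-matrix~\eqref{eq:R}.
\end{Thm}

Multiplying out the blocks shows that $L(x)=(1+X)D(x)(1-Y)$, where
\[
  X=\begin{pmatrix}0&\kp\\0&0\end{pmatrix},\qquad
  D(x)=\begin{pmatrix}x\ID_r&0\\0&\ID_r\end{pmatrix},\qquad
  Y=\begin{pmatrix}0&0\\\km&0\end{pmatrix}.
\]
Let $V=V_+\oplus V_-$ be the corresponding decomposition, so that $V_+$ is spanned by $v_1,\ldots,v_r$. We abbreviate
$V_+\otimes V_-$ to $V_{+-}$, and so on. The formulas~\eqref{eq:K} are used only in the following lemma.

\begin{Lem}\label{lem:XY}
The matrices $X$ and $Y$ are linear in the $\bar\xi$'s and the $\xi$'s respectively, with coefficients in $\fosp(V)$.
The commutator $\Omega=[Y_1,X_2]$ is the block $V_{+-}\to V_{-+}$ of $\Pop-\Qop$, extended by zero.
\end{Lem}

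\begin{proof}
For $i,j\leq r$, we have $F_{ij'}=e_{ij'}-(-1)^{|i||j|+|i|+|j|}e_{ji'}$ and $F_{j'i}=e_{j'i}-(-1)^{|i||j|}e_{i'j}$.
So inserting~\eqref{eq:K} into~\eqref{eq:convention} gives
\[
  X=\sum_{(i,j)\in\Lambda}(-1)^{|i||j|+|j|}\,F_{ij'}\otimes\bar\xi_{ij}\,,\qquad
  Y=\sum_{(i,j)\in\Lambda}\frac{(-1)^{|i||j|}}{1+\delta_{ij}}\,F_{j'i}\otimes\xi_{ij}\,.
\]
By~\eqref{eq:osc}, we get
\[
  \Omega=\sum_{(i,j)\in\Lambda}\frac{(-1)^{|i|}}{1+\delta_{ij}}\,F_{j'i}\otimes F_{ij'}
        =\frac12\sum_{i,j\leq r}(-1)^{|i|}\,F_{j'i}\otimes F_{ij'}\,.
\]
The second equality uses the symmetry in Lemma~\ref{lem:inv}(b) and the vanishing of $F_{ii'}$ for even $v_i$.
The last sum consists of exactly those terms in Lemma~\ref{lem:inv}(b) which map $V_{+-}$ to $V_{-+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Step 1: removing the oscillators.}
We have $X_2\Omega=0$ because $X$ kills $V_+$, and $\Omega Y_1=0$ because $Y$ maps into $V_-$. Therefore
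\[
  (1-Y_1)(1+X_2)=(1+X_2)(1-Y_1)-\Omega=(1+X_2)(1-\Omega)(1-Y_1)\,.
\]
Now $D_1(x)$ commutes with $X_2$, and $D_2(y)$ commutes with $Y_1$. Using $X^2=Y^2=0$ and~\eqref{eq:osc}, we obtain
\begin{equation}\label{eq:normal}
  L_1(x)L_2(y)=e^{X_1+X_2}\,G(x,y)\,e^{-Y_1-Y_2}
\end{equation}
with $G(x,y)=D_1(x)(1-\Omega)D_2(y)$. By Lemma~\ref{lem:inv}(a), both exponentials commute with $\Rc$.
Hence~\eqref{eq:braid} is equivalent to
\begin{equation}\label{eq:G}
  \Rc\,G(x,y)=G(y,x)\,\Rc\,.
\end{equation}

\emph{Step 2: a $2\times2$ identity.}
The operators $\Rc$ and $G(x,y)$ preserve $V_{++}$, $V_{--}$ and $V_{+-}\oplus V_{-+}$. On the first two spaces, $G(x,y)$
is the scalar $xy$ or $1$, so~\eqref{eq:G} holds there.

On the third space, identify $V_{-+}$ with $V_{+-}$ by means of $\Pop$. We have $\omega=\omega_++\Pop\omega_+$ with
$\omega_+=\sum_{i\leq r}v_i\otimes v_{i'}$. So $\Pop$ and $\Qop$ become
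$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}q&q\\q&q\end{smallmatrix}\right)$, where $q=\omega_+\varepsilon\in\End V_{+-}$. Thus
\[
  \Rc=\begin{pmatrix}a&b\\b&a\end{pmatrix},\qquad G(x,y)=\begin{pmatrix}x&0\\-c&y\end{pmatrix},
\]
with the commuting entries $a=z+\kappa-zq$, $b=z(z+\kappa-q)$ and $c=1-q$. Multiplying, we find
\begin{equation}\label{eq:2x2}
  \Rc\,G(x,y)-G(y,x)\,\Rc=\begin{pmatrix}za-bc&0\\0&bc-za\end{pmatrix},\qquad
  za-bc=z\big((\kappa+1)q-q^2\big)\,.
\end{equation}
Finally, $q^2=\varepsilon(\omega_+)\,q$ and $\varepsilon(\omega_+)=\sum_{i\leq r}(-1)^{|i|}=n-m=\kappa+1$.
So~\eqref{eq:2x2} vanishes.
\end{proof}

\begin{Rem}
(a) The proof divides by no quantity depending on $n$ or $m$, so no value of $\kappa$ is exceptional. The cases $m=0$
and $n=0$ give the $D_n$-type and $C_m$-type matrices of~\cite{f,ft1}, up to the changes of convention described
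in~\cite[\S4.1]{ft2}.

\noindent
(b) The order of the parities $|1|,\ldots,|r|$ was never used. Hence~\eqref{eq:K} and~\eqref{eq:L} define a Lax matrix for
every parity sequence with $|i|=|i'|$.
\end{Rem}


\section{The quadratic Lax matrix}\label{sec:quadratic}

In this section, we apply the same two steps to the quadratic matrix of~\cite[\S\S5.2--5.3]{ft2}. Here $N$ may be even
or odd. The definition of the matrix requires $n\geq 1$, so that $v_1$ is even.

For $1<i<1'$, take superoscillators $(\xi_i,\bar\xi_i)$ of parity $|i|$. Form the row $\up=(\bar\xi_i)$, the column
$\um=(\xi_i)$, and the matrix $M=(-\theta_i\delta_{ji'})_{1<i,j<1'}$, which is that of~\cite[(5.24), (5.63)]{ft2}.
We denote the ordinary transpose by $t$.

\begin{Thm}\label{thm:quadratic}
For all $N\geq 2$ and $m\geq 0$, the matrix
\[
  \mathbf L(x)=
  \begin{pmatrix}1&\up&\frac12\up M\up^t\\0&\ID&M\up^t\\0&0&1\end{pmatrix}
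  \begin{pmatrix}x(x-\kappa+1)&0&0\\0&x\ID&0\\0&0&1\end{pmatrix}
  \begin{pmatrix}1&0&0\\-\um&\ID&0\\\frac12\um^tM\um&-\um^tM&1\end{pmatrix}
\]
satisfies the RTT-relation~\eqref{eq:RTT} for the $R$-matrix~\eqref{eq:R}.
\end{Thm}

\begin{proof}
\emph{Step 1: removing the oscillators.}
Let $W$ be the span of the $v_i$ with $1<i<1'$, and give $v_1,W,v_{1'}$ the degrees $1,0,-1$. For $1<i<1'$, we have
$F_{1i}=e_{1i}-\theta_ie_{i'1'}$ and $F_{i1}=e_{i1}-\theta_{i'}e_{1'i'}$. By~\eqref{eq:convention}, we can write
$\mathbf L(x)=e^XD(x)e^{-Y}$, where now $D(x)$ is the middle factor above and
\[
  X=\sum_{1<i<1'}(-1)^{|i|}F_{1i}\otimes\bar\xi_i\,,\qquad Y=\sum_{1<i<1'}F_{i1}\otimes\xi_i\,.
\]
By~\eqref{eq:osc}, the commutator $\Omega=[Y_1,X_2]$ equals $\sum_{1<i<1'}F_{i1}\otimes F_{1i}$. By
Lemma~\ref{lem:inv}(b), this is the component of $\Pop-\Qop$ of bidegree $(-1,1)$.

The products $F_{1i}F_{1j}=-\delta_{ji'}\theta_je_{11'}$ and $F_{i1}F_{j1}=-\delta_{ji'}\theta_je_{1'1}$ show that the
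$F_{1i}$ pairwise supercommute, and so do the $F_{i1}$. Hence $\Omega$ commutes with $X_2$ and $Y_1$. All three are
nilpotent, so the Weyl relation $e^{-Y_1}e^{X_2}=e^{X_2}e^{-\Omega}e^{-Y_1}$ holds. Thus $\mathbf L$
satisfies~\eqref{eq:normal} with
\[
  G(x,y)=D_1(x)\,e^{-\Omega}\,D_2(y)\,,
\]
and it again suffices to prove~\eqref{eq:G}.

\emph{Step 2: checking~\eqref{eq:G} in each total degree.}
Both $\Rc$ and $G(x,y)$ preserve the total degree on $V\otimes V$. In degrees $\pm2$, the operator $G(x,y)$ is a scalar
that is symmetric in $x,y$, so~\eqref{eq:G} holds.

The spaces of degree $-1$ and $1$ are $(W\otimes v_{1'})\oplus(v_{1'}\otimes W)$ and $(v_1\otimes W)\oplus(W\otimes v_1)$.
On both, $\Qop$ vanishes. After identifying the two summands by $\Pop$, the operator $G(x,y)$ becomes
\[
  \begin{pmatrix}x&0\\-1&y\end{pmatrix}\qquad\text{and}\qquad
  xy\begin{pmatrix}x&0\\-1&y\end{pmatrix}+xy(1-\kappa)\ID\,,
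\]
respectively. So~\eqref{eq:G} follows from the computation~\eqref{eq:2x2} with $q=0$.

The space of degree $0$ is $\BC(v_1\otimes v_{1'})\oplus(W\otimes W)\oplus\BC(v_{1'}\otimes v_1)$. In this decomposition,
$\omega=(1,\omega_0,1)^t$ and $\varepsilon=(1,\varepsilon_0,1)$, with $\varepsilon_0\omega_0=N-2-2m=2\kappa$. The only
nonzero blocks of $-\Omega$ are $\omega_0$ and $\varepsilon_0$, directly below the diagonal. Put $\alpha=z-\kappa+1$ and
$\beta=z+\kappa-1$. Then
\[
  \Rc=\begin{pmatrix}\kappa&-z\varepsilon_0&z\beta\\-z\omega_0&S&-z\omega_0\\z\beta&-z\varepsilon_0&\kappa\end{pmatrix},
  \qquad
  H(x,y):=G(x,y)-xy\,\ID=\begin{pmatrix}x\alpha&0&0\\x\omega_0&0&0\\\kappa&y\varepsilon_0&-y\beta\end{pmatrix}.
\]
Here $S=(z+\kappa)(z\Pop+1)-z\omega_0\varepsilon_0$, so that $S\omega_0=(z\alpha+\kappa)\omega_0$ and
$\varepsilon_0S=(z\alpha+\kappa)\varepsilon_0$. Exchanging $x$ and $y$ replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$.
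Using $\alpha+\beta=2z$ and $x-z=y$, we find that $\Rc H(x,y)$ and $H(y,x)\Rc$ are both equal to
\[
  \begin{pmatrix}
    -\kappa y\beta & zy\beta\,\varepsilon_0 & -zy\beta^2\\
    \kappa y\,\omega_0 & -zy\,\omega_0\varepsilon_0 & zy\beta\,\omega_0\\
    \kappa^2+zx(\alpha\beta-2\kappa) & \kappa y\,\varepsilon_0 & -\kappa y\beta
  \end{pmatrix}.
\]
This proves~\eqref{eq:G} in degree $0$, and hence the theorem.
\end{proof}

\begin{Rem}
For odd $N$, Theorem~\ref{thm:quadratic} is~\cite[Conjecture~5.64]{ft2}. That conjecture is the assumption under which
the non-degenerate quadratic Lax matrix of~\cite[\S5.4]{ft2} is constructed for odd $N$, so the assumption can now be
dropped. For $m=0$, the theorem gives the quadratic $D$-type and $B$-type Lax matrices of~\cite{f,fkt}.
\end{Rem}


\end{document}
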